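\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Pr}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\I}{\mathbb I}
\newcommand{\ee}{\varepsilon}

\begin{document}

\title[First-passage times: a short proof]
{A short proof of the first-passage asymptotics for random walks with non-identically distributed increments}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For centred random walks satisfying the Lindeberg condition, Denisov, Sakhanenko and Wachtel found the tail of the first-passage time over a moving boundary and showed that the walk conditioned to survive scales to the Brownian meander. We give a short proof of both results under the original assumptions. A second moment bound for the killed walk allows us to restart the walk at a deterministic time, after which the two theorems follow from one computation.
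\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Let $S_0=0$ and $S_n=X_1+\dots+X_n$, where the increments are independent but may have different laws. Given real numbers $g_1,g_2,\dots$, we kill the walk at the time
$$
T_g:=\min\{n\ge1:S_n\le g_n\}.
$$
This note concerns the decay of $\Pr(T_g>n)$ and the shape of the paths that survive up to time $n$.

For identically distributed increments and a constant boundary, the tail of $T_g$ is a classical subject of fluctuation theory, see Doney \cite{Don95}. If the increments are centred and have finite variance, the surviving paths scale to the Brownian meander, see Bolthausen \cite{Bolt76}. Greenwood and Perkins \cite{GP83,GP85} treated decreasing boundaries under a slightly stronger moment assumption. Denisov, Sakhanenko and Wachtel \cite{DSW18} settled both questions for all centred walks satisfying the Lindeberg condition and all boundaries that are negligible on the scale of the walk.

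The proof in \cite{DSW18} stops the walk when it first reaches a high level, which is tuned to the rate of convergence in the functional central limit theorem (FCLT). It estimates the probability of surviving up to this random time, the mean position at that time and the overshoot over the level, and it couples the rest of the path with a Brownian motion. Convergence to the meander then takes a second argument. The same kind of stopping time is used in \cite{DSW19,DSW20}, and the lecture notes \cite{DW26} describe their treatment of the problem as following \cite{DSW18} closely.

We show that the high level, the coupling and the rate in the FCLT can all be dropped. Write $B_n^2$ for the variance of $S_n$ and $u_n:=\E[S_n-g_n;T_g>n]$. The proof has three steps.
\begin{enumerate}
\item The probability $\Pr(T_g>n)$ is $O(u_n/B_n)$, and $u_n$ varies slowly.
\item The maximum of the killed path has second moment $O(B_nu_n)$. This follows from the triangle inequality by induction.
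\item We restart the walk at the deterministic time $m$ with $B_m\approx\ee B_n$. By step (2), the path before time $m$ can be ignored, and the contribution of the path after time $m$ can be linearised in its starting point.
\end{enumerate}

The facts in step (1) are due to \cite{DSW18}, and we only shorten their derivation; see also \cite{DSW19} for a similar proof of slow variation. The first of them is obtained in \cite{DSW18} by extending a lemma from \cite{GP83}, whereas we read it off Harris's inequality. The plan of combining the Markov property with the FCLT and with the theorem of Durrett, Iglehart and Miller \cite{DIM77} also comes from \cite{DSW18}. Deterministic restarting times have been used in other exit problems, for instance for walks in cones \cite{DW24}. Our contribution is step (2) and its use in step (3), where it controls both error terms.

\subsection{Statement of main results}
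Throughout, $\E X_k=0$ and $\sigma_k^2:=\E X_k^2\in(0,\infty)$. We put $B_0:=0$ and $B_n^2:=\sigma_1^2+\dots+\sigma_n^2$. Limits are taken as $n\to\infty$ unless we say otherwise. The assumptions are the Lindeberg condition
\begin{equation}\label{lind}
L_n^2(\delta):=\frac1{B_n^2}\sum_{k=1}^n\E[X_k^2;|X_k|>\delta B_n]\to0
\quad\text{for every }\delta>0
\end{equation}
and two conditions on the boundary,
\begin{equation}\label{bound}
g_n=o(B_n)\qquad\text{and}\qquad \Pr(T_g>n)>0\ \text{ for all }n\ge1.
\end{equation}
Let $s(\cdot)$ be the linear interpolation of the points $(B_k^2,S_k)$, $k\ge0$, and let
$$
s_n(t):=s(tB_n^2)/B_n,\qquad t\in[0,1].
$$
The space $C[0,1]$ carries the supremum norm $\|\cdot\|$. We denote by $W$ the standard Brownian motion and by $M$ the Brownian meander, both on $[0,1]$.

The following two statements are the main theorems of \cite{DSW18}.

\begin{theorem}\label{T1}
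Under \eqref{lind} and \eqref{bound}, the law of $s_n$ given $\{T_g>n\}$ converges weakly on $C[0,1]$ to the law of $M$. In particular,
\begin{equation}\label{ray}
\Pr(S_n>g_n+vB_n\mid T_g>n)\to e^{-v^2/2}\quad\text{for every }v\ge0.
\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
Let $U_g$ be the linear interpolation of the points $(B_n^2,u_n)$, $n\ge1$. Under \eqref{lind} and \eqref{bound}, the function $U_g$ is positive and slowly varying,
\begin{equation}\label{main}
\Pr(T_g>n)\sim\sqrt{\frac2\pi}\,\frac{U_g(B_n^2)}{B_n},
\end{equation}
and
\begin{equation}\label{main+}
U_g(B_n^2)=\E[S_n-g_n;T_g>n]\sim\E[-S_{T_g};T_g\le n].
\end{equation}
\end{theorem}

\begin{remark}
The paper \cite{DSW18} also contains a rate of convergence in \eqref{main} and criteria for $U_g$ to have a finite limit. We do not revisit these supplements.
\hfill$\diamond$
\end{remark}

Apart from textbook facts on martingales, Brownian motion and weak convergence, we use three published results.
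\begin{itemize}
\item[(A)] \emph{The FCLT} \cite{Pro56}. Under \eqref{lind}, $s_n$ converges weakly to $W$ on $C[0,1]$.
\item[(B)] \emph{Harris's inequality} \cite{Har60,EPW67}. If $\xi$ and $\eta$ are square integrable, coordinatewise non-decreasing functions of the independent variables $X_1,\dots,X_n$, then $\E[\xi\eta]\ge\E\xi\,\E\eta$.
\item[(C)] \emph{The meander as conditioned Brownian motion} \cite[Theorem 2.1]{DIM77}. As $x\downarrow0$, the law of $W$ given $\{\min W>-x\}$ converges weakly on $C[0,1]$ to the law of $M$. The endpoint satisfies $\Pr(M(1)>v)=e^{-v^2/2}$ for $v\ge0$.
\end{itemize}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

We assume \eqref{lind} and \eqref{bound} from now on, and abbreviate
$$
T:=T_g,\qquad p_n:=\Pr(T>n),\qquad Z_n:=S_n-g_n,\qquad G_n:=\max_{k\le n}|g_k|.
$$
Note that $u_n=\E[Z_n;T>n]>0$ by \eqref{bound}. Both theorems will be deduced from one limit relation.

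\begin{proposition}\label{P}
If $f:C[0,1]\to[0,1]$ is $1$-Lipschitz, then
$$
\frac{B_n}{u_n}\,\E[f(s_n);T>n]\to c_f:=\sqrt{\frac2\pi}\,\E f(M).
$$
\end{proposition}

Since $\E\max_{k\le n}X_k^2\le(\delta^2+L_n^2(\delta))B_n^2$ for every $\delta>0$, we have
\begin{equation}\label{small}
\E\max_{k\le n}X_k^2=o(B_n^2).
\end{equation}
In particular $\max_{k\le n}\sigma_k=o(B_n)$. Hence $B_n\to\infty$, $B_{n-1}\sim B_n$ and, by \eqref{bound}, $G_n=o(B_n)$. It also follows that, for fixed $\ee\in(0,1)$, the deterministic time
$$
m=m(\ee,n):=\min\{k\ge1:B_k\ge\ee B_n\}
$$
satisfies $B_m/B_n\to\ee$. The symbols $o(\cdot)$ and $O(\cdot)$ always refer to fixed $\ee$, while the constants $C_1$ and $C_2$ depend neither on $n$ nor on $\ee$.

\subsection{The first moment of the killed walk}

\begin{lemma}\label{L1}
There is a constant $C_1$ such that
\begin{equation}\label{upper}
p_n\le C_1u_n/B_n\quad\text{for all }n\ge1.
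\end{equation}
Moreover, \eqref{main+} holds and, for every $\ee\in(0,1)$,
\begin{equation}\label{slow}
\max_{m\le k\le n}\left|\frac{u_n}{u_k}-1\right|\to0.
\end{equation}
\end{lemma}

\begin{proof}
Both $Z_n^+$ and $\I\{T>n\}$ are non-decreasing in $X_1,\dots,X_n$, so (B) gives $u_n\ge p_n\E Z_n^+$. By (A) and Fatou's lemma, $\liminf\E Z_n^+/B_n\ge\E W(1)^+>0$. Thus the sequence $B_np_n/u_n$ is bounded, which is \eqref{upper}.

The optional stopping identity $\E S_{T\wedge n}=0$ can be written as
\begin{equation}\label{stop}
u_n=\E[-S_T;T\le n]-g_np_n.
\end{equation}
Here $g_np_n=o(u_n)$ by \eqref{upper}, and \eqref{main+} follows.

Let $m\le k\le n$. On the event $\{k<T\le n\}$ we have $g_{T-1}+X_T<S_T\le g_T$, and therefore $|S_T|\le G_n+\max_{k<j\le n}|X_j|$. This maximum is independent of $\{T>k\}$. Subtracting \eqref{stop} at time $k$ from \eqref{stop} at time $n$, we get
$$
|u_n-u_k|\le\Big(3G_n+\E\max_{j\le n}|X_j|\Big)p_k
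\le\Big(3G_n+\E\max_{j\le n}|X_j|\Big)\frac{C_1u_k}{\ee B_n}.
$$
The bracket is $o(B_n)$ by \eqref{small}, which proves \eqref{slow}.
\end{proof}

For later use we note that \eqref{slow} and \eqref{upper} give
\begin{equation}\label{mn}
u_m\sim u_n\qquad\text{and}\qquad p_m=O(u_n/B_n).
\end{equation}

\subsection{The second moment of the killed walk}
Set
$$
Y_n:=\Big(G_n+\max_{k\le n}|S_k|\Big)\I\{T>n\}.
$$

\begin{lemma}\label{L2}
There is a constant $C_2$ such that $\E Y_n^2\le C_2B_nu_n$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Take $\ee=1/4$. We have
$$
Y_n\le Y_m+\Big(G_n+\max_{m\le k\le n}|S_k-S_m|\Big)\I\{T>m\}.
$$
The last maximum is independent of $\{T>m\}$, and its $L^2$-norm is at most $2B_n$ by Doob's inequality. Hence
$$
\sqrt{\E Y_n^2}\le\sqrt{\E Y_m^2}+(G_n+2B_n)\sqrt{p_m}.
$$
Divide by $\sqrt{B_nu_n}$ and put $r_n:=\sqrt{\E Y_n^2/(B_nu_n)}$. Since $B_m/B_n\to1/4$, relations \eqref{mn} yield
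$$
r_n\le\big(\tfrac12+o(1)\big)r_m+O(1).
$$
So there are $N$ and $K$ such that $m<n$ and $r_n\le\frac23r_m+K$ for all $n>N$. By induction, $r_n\le\max\{r_1,\dots,r_N,3K\}$ for all $n$.
\end{proof}

\begin{remark}
This induction is the only point at which all earlier scales enter the proof. Some such step is needed, because the analogue of \eqref{main} can fail for triangular arrays that satisfy the Lindeberg condition, see \cite{DSW20}.
\hfill$\diamond$
\end{remark}

\subsection{An estimate for the Brownian motion}
Fix $f$ as in Proposition \ref{P}. For $0<\ee\le1/2$ and $x\in[0,\infty]$ define
$$
W_\ee(t):=W(t\vee\ee^2)-W(\ee^2),\qquad
H_\ee(x):=\E[f(W_\ee);x+\min W_\ee>0].
$$

\begin{lemma}\label{L3}
There is a function $\omega$, with $\omega(\ee)\to0$ as $\ee\to0$, such that
$$
|H_\ee(x)-c_fx|\le\omega(\ee)x+x^2/\sqrt\ee\quad\text{for all }x\in[0,\infty).
$$
\end{lemma}

\begin{proof}
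Let $a:=\sqrt{1-\ee^2}$ and $(\theta_\ee w)(t):=a\,w\big((t-\ee^2)^+/a^2\big)$ for $w\in C[0,1]$. Then $W_\ee$ has the law of $\theta_\ee W$, and $\min\theta_\ee W=a\min W$. By the reflection principle, for $x>0$,
$$
H_\ee(x)=\Pr\big(|W(1)|<x/a\big)\;\E\big[f(\theta_\ee W)\bigm|\min W>-x/a\big].
$$
The first factor is at most $\sqrt{2/\pi}\,x/a\le x$, and it is equivalent to $\sqrt{2/\pi}\,x$ as $(x,\ee)\to(0,0)$. The second factor tends to $\E f(M)$ in the same limit. This follows from (C) and the extended continuous mapping theorem \cite[Theorem 5.5]{Bil68}, because $\theta_{\ee_j}w_j\to w$ whenever $\ee_j\to0$ and $w_j\to w$ in $C[0,1]$. Consequently,
$$
\omega(\ee):=\sup_{0<x\le\sqrt\ee}\left|\frac{H_\ee(x)}{x}-c_f\right|\to0\quad\text{as }\ee\to0.
$$
As $H_\ee(0)=0$, this settles the case $x\le\sqrt\ee$. If $x>\sqrt\ee$, then $H_\ee(x)$ and $c_fx$ both lie in $[0,x]$, so they differ by at most $x\le x^2/\sqrt\ee$.
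\end{proof}

\subsection{Proof of Proposition \ref{P}}
Fix $\ee\in(0,1/2]$ and let $t_n:=B_m^2/B_n^2$, so that $t_n\to\ee^2$. We describe the walk after time $m$ by
$$
\tilde s_n(t):=s_n(t\vee t_n)-s_n(t_n)
\qquad\text{and}\qquad
\mu_n:=\min_{m\le k\le n}\frac{Z_k-Z_m}{B_n}.
$$
The pair $(\tilde s_n,\mu_n)$ is independent of $X_1,\dots,X_m$, and
$$
\{T>n\}=\{T>m\}\cap\{Z_m/B_n+\mu_n>0\}.
$$
The walk before time $m$ is controlled by $Y_m$. On $\{T>m\}$ we have $0<Z_m\le Y_m$ and $\|s_n-\tilde s_n\|=\max_{k\le m}|S_k|/B_n\le Y_m/B_n$. By Lemma \ref{L2} and \eqref{mn},
\begin{equation}\label{second}
\frac{\E Y_m^2}{B_n^2}\le\big(C_2\ee+o(1)\big)\frac{u_n}{B_n}.
\end{equation}

First we remove the initial piece of the path. The Lipschitz property of $f$, the Cauchy--Schwarz inequality, \eqref{upper} and \eqref{second} give
\begin{equation}\label{e1}
\E\big[|f(s_n)-f(\tilde s_n)|;T>n\big]
\le\frac{\sqrt{p_n\E Y_m^2}}{B_n}
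\le\big(\sqrt{C_1C_2\ee}+o(1)\big)\frac{u_n}{B_n}.
\end{equation}

Next we apply the FCLT to the remaining piece. Since $|\mu_n-\min\tilde s_n|\le2G_n/B_n$, it follows from (A) that $(\tilde s_n,\mu_n)$ converges weakly to $(W_\ee,\min W_\ee)$. The law of $\min W_\ee$ has no atoms, and so
$$
h_n(x):=\E[f(\tilde s_n);x+\mu_n>0]\to H_\ee(x)\quad\text{for every }x\in[0,\infty].
$$
The convergence is uniform in $x$, because each $h_n$ is non-decreasing and $H_\ee$ is continuous on the compact interval $[0,\infty]$. Conditioning on $X_1,\dots,X_m$, we obtain
\begin{align}
\E[f(\tilde s_n);T>n]&=\E[h_n(Z_m/B_n);T>m]\notag\\
&=\E[H_\ee(Z_m/B_n);T>m]+o(p_m),\label{e2}
\end{align}
where $o(p_m)=o(u_n/B_n)$ by \eqref{mn}.

Finally we linearise $H_\ee$. By Lemma \ref{L3}, \eqref{mn} and \eqref{second},
\begin{align}
\Big|\E[H_\ee(Z_m/B_n);T>m]-c_f\frac{u_m}{B_n}\Big|
&\le\omega(\ee)\frac{u_m}{B_n}+\frac{\E Y_m^2}{\sqrt\ee B_n^2}\notag\\
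&\le\big(\omega(\ee)+C_2\sqrt\ee+o(1)\big)\frac{u_n}{B_n}.\label{e3}
\end{align}
Combining \eqref{e1}, \eqref{e2} and \eqref{e3} with $u_m\sim u_n$, we arrive at
$$
\limsup_{n\to\infty}\left|\frac{B_n}{u_n}\E[f(s_n);T>n]-c_f\right|
\le\omega(\ee)+\big(C_2+\sqrt{C_1C_2}\big)\sqrt\ee.
$$
Letting $\ee\to0$ completes the proof.\qed

\subsection{Proof of Theorem \ref{T2}}
Relation \eqref{main} is Proposition \ref{P} with $f\equiv1$, and \eqref{main+} is part of Lemma \ref{L1}. The function $U_g$ is positive because all $u_n$ are. To see that it varies slowly, fix $\lambda\in(0,1)$ and $\ee\in(0,\sqrt\lambda)$, and for large $t$ define $n$ by $B_{n-1}^2<t\le B_n^2$. Then both $\lambda t$ and $t$ belong to $[B_m^2,B_n^2]$. By \eqref{slow}, $U_g/u_n\to1$ uniformly on this interval. Hence $U_g(\lambda t)/U_g(t)\to1$ as $t\to\infty$.\qed

\subsection{Proof of Theorem \ref{T1}}
Dividing the relation in Proposition \ref{P} by its special case $f\equiv1$, we get
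$$
\E[f(s_n)\mid T>n]\to\E f(M).
$$
By linearity this extends to all bounded Lipschitz functions $f$, which is equivalent to weak convergence. Since $Z_n/B_n=s_n(1)+o(1)$, relation \eqref{ray} follows from the formula for the law of $M(1)$ in (C).\qed

\end{document}
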